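\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}

\newtheorem{tm}{Theorem}
\newtheorem{crl}[tm]{Corollary}
\newtheorem{lm}{Lemma}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cp}{\mathbb{C}P}
\newcommand{\rp}{\mathbb{R}P}
\newcommand{\dcc}{d_{\mathrm{cc}}}
\newcommand{\expp}{\widetilde{\exp}}
\newcommand{\ogw}{\mathrm{OGW}}
\newcommand{\TT}{\overline{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\MF}{MF}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\supp}{supp}

\title{Mirror symmetry for the numerical invariants of Dirac factorizations}
\author{Claude}
\date{Autonomous unpublished manuscript}
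\subjclass[2020]{53D37, 14J33, 53D45}

\begin{document}

\begin{abstract}
Sela and Solomon classified the bounding cochains of a spherical normed matrix factorization and thereby defined numerical invariants. They conjectured that, for the Dirac factorization of a toric Fano manifold whose real locus is a rational cohomology sphere, these are the open Gromov-Witten invariants of the real locus. We compute their classifying map in closed form and settle the conjecture.

The manifolds in question are $\cp^n$ and certain $\cp^1$-bundles over $\cp^{n-1}$, with $n$ odd. For $\cp^n$ the conjecture holds in every odd dimension and every degree. For the bundles it holds for all invariants but one, the count of Maslov $2$ disks, and it becomes correct once the constant of the factorization is added to the potential. In every case the generating function is the compositional inverse of a hypergeometric series. In particular, we obtain a closed formula for the Welschinger invariants of $\rp^3$.
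\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Can the open Gromov-Witten invariants of $\rp^n\subset\cp^n$ be computed from the mirror Landau-Ginzburg model? In characteristic zero the mirror of $\rp^n$ is a contractible matrix factorization, so there seems to be nothing to compute. Sela and Solomon~\cite{SS} showed that a non-Archimedean norm restores enough information to define invariants. We find that contractibility is exactly what makes these invariants computable, and we show that they count holomorphic disks.

\subsection{Background and overview}
The main theorem of~\cite{SS}, Theorem~11, concerns a spherical normed Calabi-Yau matrix factorization $M$. It says that bounding cochains of $M$ are classified up to gauge equivalence by a map $\varrho$ built from an $\infty$-trace. This mirrors the classification by which Solomon and Tukachinsky~\cite{ST1} define open Gromov-Witten invariants $\ogw_{\beta,k}$, and it yields numbers $N_{\beta,k}$. A general theory of functions like $\varrho$ has since been developed by Giterman and Solomon~\cite{GS}.

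The principal example is the Dirac factorization $M_\triangle$ of a Delzant polytope $\triangle$, with Shklyarov's $\infty$-trace $\Theta$~\cite{Shk}. Conjecture~19 of~\cite{SS} predicts that $N_{\beta,k}$ and $\ogw_{\beta,k}$ agree for $k\ge1$ whenever the toric manifold $X_\triangle$ is Fano and its real locus $X_\triangle^\R$ is a rational cohomology sphere. It is proved there for $\cp^1$, and the first two nonzero invariants of $\cp^3$ are checked by computer. We know of no further cases in the literature. On the symplectic side, the invariants of $\rp^n$ are determined recursively by the open WDVV equations~\cite{ST2}. For $n=3$ they are twice Welschinger's invariants~\cite{Wel} up to sign, and those were computed in~\cite{BM,BG}.

We compute both sides of the conjecture in closed form. On each side, the method is to regard the parameter $s$ of the bounding cochain as a function of the potential $c$. For matrix factorizations, the coefficients of this function are residues that can be evaluated. For holomorphic disks, the change of variable turns the open WDVV equations into linear equations. The second step is close in spirit to Dubrovin's construction of a superpotential by inverting a period~\cite{Dub}, and to the relation between open WDVV solutions and Landau-Ginzburg superpotentials found in~\cite{Alc,BB,Alm}.

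\subsection{Statement of results}
We use the terminology of~\cite{SS}, which is recalled in Section~\ref{sec:bg}.

\subsubsection{Bounding cochains}
Let $C_m=\frac1{m+1}\binom{2m}m$ be the Catalan numbers. Our first result computes the classifying map for any contractible object, spherical or not.

\begin{tm}\label{thm:rho}
Let $M$ be an object of a normed matrix factorization category with a normed $\infty$-trace $\tau$. Assume $1\in\End(M)$ is exact. Then there are cyclic chains $\xi_m$ of finite length with $\dcc\xi_m=1^{\otimes(2m+1)}$. For any such chains, and any bounding cochain $b$ divisible by $s$ with potential $c$,
\[
\varrho([b])=\sum_{m\ge0}C_m\,\tau(\xi_m)\,c^{m+1}.
\]
\end{tm}

\subsubsection{Spherical Dirac factorizations}
Next, we determine the Dirac factorizations to which the classification applies. The following proves Conjecture~17 of~\cite{SS} without its Fano hypothesis. The case of a simplex is~\cite[Theorem~18]{SS}.

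\begin{tm}\label{thm:coh}
For every combinatorially relatively spin Delzant polytope $\triangle$, we have $H^*(\End(M_\triangle)_0)\cong H^*(X_\triangle^\R;R_0)$.
\end{tm}

Let $n$ and $a$ be odd with $1\le a\le n-2$. Denote by $\triangle^{n,a}$ any Delzant polytope with facet normals $v_0,\ldots,v_n,v_\infty$, where $v_1,\ldots,v_n$ is a basis of the lattice and
\begin{equation}\label{eq:fan}
v_0+\cdots+v_{n-1}-av_n=0,\qquad v_n+v_\infty=0.
\end{equation}
The toric manifold is the bundle $\mathbb P(\mathcal O\oplus\mathcal O(a))$ over $\cp^{n-1}$, and its real locus is $\rp^n\#\rp^n$. For $a=1$ it is the blowup of $\cp^n$ at a point. The two relations~\eqref{eq:fan} are the class $\lambda$ of a line in the negative section and the class $\phi$ of a fiber. The simplex $\triangle^n$ is obtained by omitting $v_\infty$ and taking $a=-1$. Then $\lambda$ is the class of a line in $\cp^n$.

\begin{tm}\label{thm:list}
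The combinatorially relatively spin Delzant polytopes with $X_\triangle$ Fano and $X_\triangle^\R$ a rational cohomology sphere are exactly those with the normal fan of $\triangle^n$ for $n$ odd, or of $\triangle^{n,a}$.
\end{tm}

\begin{tm}\label{thm:norm}
If $X_\triangle$ is Fano of odd dimension, then $\Theta$ is normed on $\MF(W_\triangle)$. For the polytopes of Theorem~\ref{thm:list}, $M_\triangle$ is a spherical normed Calabi-Yau object.
\end{tm}
For simplices this is~\cite[Theorems 15, 16, 18]{SS}. We do not address non-degeneracy of $\Theta$ for arbitrary objects, which is part of~\cite[Conjecture~14]{SS}.

\subsubsection{Numerical invariants}
For the polytopes of Theorem~\ref{thm:list}, a combinatorial relative spin structure is a choice of signs in $q=\pm T^{\lambda/2}$ and $p=\pm T^{\phi/2}$. We normalize them so that the generator $1\in M_\triangle$ satisfies
\begin{equation}\label{eq:pq}
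e_0\cdots e_{n-1}e_n^{-a}\cdot1=q,\qquad e_ne_\infty\cdot1=-p.
\end{equation}
For $\triangle^n$ put $p=0$. Then $D^2=W-w$ with $w=2p$. Set $\eps=(-1)^{(n+1)/2}$ and
\[
r_j=aj+\frac{a-1}2,\qquad B_{r,k}=\frac1{4^kk!}\prod_{i=1-k}^k(r+i).
\]
Define
\begin{align*}
F_{\triangle^n}(c)&=-\frac\eps2\sum_{j\ge0}\frac{\eps^j(\frac12)_j^{n+1}}{q^{2j+1}}\,\frac{c^{(n+1)j+1}}{((n+1)j+1)!},\\
F_{\triangle^{n,a}}(c)&=-\frac\eps2\sum_{j\ge0}\frac{\eps^j(\frac12)_j^{n}}{q^{2j+1}}\sum_{k=0}^{r_j}\frac{B_{r_j,k}}{p^{r_j+k+1}}\,\frac{c^{nj+k+1}}{(nj+k+1)!}.
\end{align*}

\begin{tm}\label{thm:B}
Let $\triangle$ be as in Theorem~\ref{thm:list}. Every bounding cochain $b$ of $M_\triangle$ divisible by $s$ with potential $c$ satisfies $\varrho([b])=F_\triangle(c)$. Hence,
\[
\sum_{k\ge0}\sum_\beta N_{\beta,k+1}\frac{s^k}{k!}T^\beta=F_\triangle^{-1}(s).
\]
\end{tm}

\subsubsection{Mirror symmetry}
For $\cp^n$, the invariants $\ogw_{\beta,k}$ are those of~\cite{ST1}. For $\triangle^{n,a}$ the regularity assumptions made there fail, and we use the extension of the definition to all closed symplectic manifolds given in the preprint~\cite{HH} of Hirschi and Hugtenburg. For $n\ge3$, the group $H_2(X_\triangle,X_\triangle^\R;\Z)$ is identified with $\frac12H_2(X_\triangle;\Z)$. The following is our main result.

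\begin{tm}\label{thm:main}
Let $\triangle$ be as in Theorem~\ref{thm:list} with $n\ge3$. For each combinatorial relative spin structure, there is a relative spin structure on $X_\triangle^\R$ such that
\[
\sum_{k\ge0}\sum_\beta\ogw_{\beta,k+1}\frac{s^k}{k!}T^\beta=w+F_\triangle^{-1}(s).
\]
Consequently:
\begin{enumerate}
\item For $\triangle^n$, we have $N_{\beta,k}=\ogw_{\beta,k}$ for all $\beta$ and all $k\ge1$.
\item For $\triangle^{n,a}$, the same holds with the single exception $N_{\phi/2,1}=0$, $\ogw_{\phi/2,1}=\pm2$.
\end{enumerate}
\end{tm}
The case $n=1$ is~\cite[Theorem~20]{SS}. So Conjecture~19 of~\cite{SS} holds for all odd projective spaces, and it holds in full generality for $k\ge2$. For $\triangle^{n,a}$ and $k=1$ it fails however the degrees are matched, since every $N_{\beta,1}$ vanishes and exactly one $\ogw_{\beta,1}$ does not. It holds without exception if $c$ is replaced by $w+c$ in the definition of $N_{\beta,k}$.

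\subsection{The example of projective space}
Write $\ogw_{d,k}$ for $\ogw_{d\lambda/2,k}$, and choose the relative spin structure with $\ogw_{1,2}=2$. Theorem~\ref{thm:main} takes the following form.

\begin{crl}
Let $n\ge3$ be odd. For $\rp^n\subset\cp^n$, the series
\[
\sum_{j\ge0}\frac{\ogw_{(n-1)j+1,\,(n+1)j+2}}{2}\,\frac{s^{(n+1)j+1}}{((n+1)j+1)!}
\quad\text{and}\quad
\sum_{j\ge0}\eps^j\big((2j-1)!!\big)^{n+1}\frac{x^{(n+1)j+1}}{((n+1)j+1)!}
\]
are inverse under composition. All other $\ogw_{d,k}$ with $k\ge1$ vanish.
\end{crl}
For $n=3$, the inverse of $x+\frac{x^5}{5!}+3^4\frac{x^9}{9!}+15^4\frac{x^{13}}{13!}+105^4\frac{x^{17}}{17!}+\cdots$ is
\[
s-\frac{s^5}{5!}+45\frac{s^9}{9!}-14589\frac{s^{13}}{13!}+17756793\frac{s^{17}}{17!}-\cdots,
\]
in agreement with the known Welschinger invariants~\cite{BM,BG}. With $q=T^{1/2}$, Theorem~\ref{thm:B} gives $c=2T^{1/2}\sinh s$ for $n=1$ and $c=-2sT^{1/2}+s^5T^{3/2}/60+\cdots$ for $n=3$. These are the values found in~\cite[Section~1.3]{SS}.

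\subsection{Outline}
Section~\ref{sec:bg} recalls definitions. Section~\ref{sec:sph} proves Theorems~\ref{thm:coh} and~\ref{thm:list}. Section~\ref{sec:cyc} proves Theorem~\ref{thm:rho}, writes $\Theta$ as an integral over a simplex, and proves Theorem~\ref{thm:norm}. Theorem~\ref{thm:B} is proved in Section~\ref{sec:B} and Theorem~\ref{thm:main} in Section~\ref{sec:A}.

\subsection{Notations}
We write $(x)_j=x(x+1)\cdots(x+j-1)$, and $[x^k]f$ for the coefficient of $x^k$ in $f$. For a multi-index $m$, put $|m|=\sum m_i$, $m!=\prod m_i!$ and $\supp m=\{i\mid m_i\ne0\}$.

\section{Background}\label{sec:bg}
\subsection{The Dirac factorization}
We follow~\cite[Section~3.3]{SS}. Let $v_i\in K\cong\Z^n$ be the primitive facet normals of $\triangle$, and let $\ell_i:\triangle\to\R_{\ge0}$ be the lattice distances to the facets. Let $\Sigma$ be the simplicial complex whose faces are the sets of facets with a common point. Let $J=\{\beta\mid\sum\beta_iv_i=0\}=H_2(X_\triangle;\Z)$. A class $\beta\in J$ has Chern number $|\beta|$, and its area is the constant $\sum\beta_i\ell_i$.

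Put $\epsilon_{ij}=0$ if $n>1$ and $v_i=-v_j$, and $\epsilon_{ij}=1$ otherwise. Let $\sigma(\beta)=\sum_{i<j}\epsilon_{ij}\beta_i\beta_j\bmod2$. The polytope is \textbf{combinatorially relatively spin} if all Chern numbers are even and $\sigma$ is additive on $J$. For other polytopes we replace $\sigma$ by zero.

The Novikov ring $R$ is the completed group ring of $\frac12J$. The monomial $T^\beta$ has degree $2|\beta|$, and its valuation is the area of $\beta$. The larger group used in~\cite{SS} only extends scalars. The algebra $S$ is the completion of
\[
R[z_i^{\pm1}]/\big(z^\beta-(-1)^{\sigma(\beta)}T^\beta\mid\beta\in J\big),
\]
with $|z_i|=2$ and valuations $\nu_\zeta(z_i)=\ell_i(\zeta)$ for $\zeta$ in the interior of $\triangle$. The superpotential is $W=\sum z_i$. The norm $\nu$ of a morphism is the infimum over $\zeta$ of its operator valuations. A subscript $0$ on $R$ or $\End(M)$ denotes the quotient $\{\nu\ge0\}/\{\nu>0\}$.

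Suppose $\triangle$ is combinatorially relatively spin. Consider the $S$-algebra with generators $e_i$ of degree $1$ and valuation $\ell_i/2$, subject to $e_i^2=z_i$ and $e_ie_j=(-1)^{\epsilon_{ij}}e_je_i$ for $i\neq j$. The \textbf{Dirac factorization} $M=M_\triangle$ is its quotient by the left ideal generated by the elements $e^\beta\mp T^{\beta/2}$, $\beta\in J$. A multiplicative choice of these signs is a \textbf{combinatorial relative spin structure}. The operator $D=\sum e_i$ satisfies $D^2=W-w$ with $w\in R$, and $\delta=[D,\cdot\,]$.

We have $M=\bigoplus_{\alpha\in K/2K}M_\alpha$, where $M_\alpha$ is free of rank one on any monomial $e^k$ with $\sum k_iv_i\equiv\alpha$. We always use such a monomial basis. For $\omega\in\Hom(K,\Z/2)$, let $\chi_\omega$ act on $M_\alpha$ by $(-1)^{\omega(\alpha)}$. Then $\chi_\omega e_i=(-1)^{\omega(v_i)}e_i\chi_\omega$. As Chern numbers are even, there is an element $\mathbf1\in\Hom(K,\Z/2)$ equal to $1$ on every $v_i$, and $\chi=\chi_{\mathbf1}$ is the parity operator. As $\sigma$ is additive, each $\beta\in J$ defines $\omega_\beta\in\Hom(K,\Z/2)$ by
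\begin{equation}\label{eq:omega}
\omega_\beta(v_i)=\sum_{j\ne i}\epsilon_{ij}\beta_j.
\end{equation}
The element $e^\beta$ acts on $M$ as $\pm T^{\beta/2}\chi_{\omega_\beta}$.

Call $m\ge0$ \textbf{standard} if $\supp m\in\Sigma$. Each element of $K$ is $\sum m_iv_i$ for a unique standard $m$. So any $m\ge0$ is uniquely $m'+\beta$ with $m'$ standard and $\beta\in J$. The area of $\beta$ is $\min_\triangle\sum m_i\ell_i$, which is positive unless $m$ is standard. If $X_\triangle$ is Fano, the same holds for $|\beta|$, since it is the area with respect to the anticanonical polytope. Let $\Lambda\subset R$ be the span of the monomials of nonnegative degree and nonnegative valuation.

\subsection{Bounding cochains}
We write chains of the cyclic complex as cyclic words $[a_l]\cdots[a_1]$, where $[a]$ has the parity of $|a|-1$. The differential $\dcc$ is the sum, with Koszul signs, over all ways to replace a letter $[a]$ by $[\delta a]$, or cyclically adjacent letters $[a][a']$ by $(-1)^{|a|}[aa']$. An $\infty$-trace $\tau$ is an $R$-linear functional with $\tau\circ\dcc=0$. Since our valuations are discrete, it is \textbf{normed} if it does not decrease valuations and vanishes on the words $[1]^l$. The last condition is automatic in odd dimension.

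Let $s$ be a formal variable of degree $1-n$ and valuation $1$. A \textbf{bounding cochain} is an element $b\in\R[[s]]\otimes\End(M)$ of degree $1$ and positive norm with $\delta b-b^2=c\cdot1$. The scalar $c$ is its \textbf{potential}. Let $\expp(b)$ be a chain that differs from $\sum_{l\ge1}[b]^l/l$ by words containing the letter $[1]$, and whose boundary is a combination of the words $[1]^l$. Then
\[
\varrho([b])=\tau(\expp(b))
\]
is independent of this choice~\cite[Lemma~4.14]{SS}. We call $b$ \textbf{point-like} if $\varrho([b])=s$.

An object is spherical and normed Calabi-Yau if $H^*(\End(M)_0)$ is free over $R_0$ on $1$ and a class of degree $n$ whose trace is a unit. In this case a point-like $b$ exists and is unique up to gauge equivalence~\cite[Theorem~11]{SS}. Its potential $c=\sum N_{\beta,k+1}T^\beta s^k/k!$ defines the numerical invariants. The inductive construction of $b$ in~\cite[Proposition~5.4]{SS} can be carried out in the ideal generated by $s$, so we may take $b$ divisible by $s$.

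\section{Spherical Dirac factorizations}\label{sec:sph}
For $\omega\in\Hom(K,\Z/2)$, let $\Sigma_\omega$ be the full subcomplex of $\Sigma$ on $\{i\mid\omega(v_i)=1\}$. We use the formula of Suciu and Trevisan~\cite{Suc,CP},
\begin{equation}\label{eq:ST}
H^*(X_\triangle^\R;\R)\cong\bigoplus_\omega\widetilde H^{*-1}(\Sigma_\omega;\R).
\end{equation}

\subsection{Cohomology}
\begin{proof}[Proof of Theorem~\ref{thm:coh}]
Let $\pi_\alpha$ be the projection to $M_\alpha$. Up to factors $\pm T^\gamma$, the operators $e^m\pi_\alpha$ with $m$ standard run once through the elementary matrices with a Laurent monomial entry. So they form an orthogonal Schauder basis of $\End(M)$ over $R$, and each has $\nu=0$. Hence $\End(M)_0$ has the $R_0$-basis $e^m\chi_\omega$ with $m$ standard, and non-standard monomials vanish in it. Distinct generators belonging to a face of $\Sigma$ anticommute. Thus, in $\End(M)_0$,
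\[
\delta(e^m\chi_\omega)=2\sum_{i:\ m_i+\omega(v_i)\text{ odd}}e_ie^m\chi_\omega.
\]
Fix $\omega$. Divide the possible values of $m_i$ into the blocks $\{0\},\{1,2\},\{3,4\},\ldots$ if $\omega(v_i)=0$, and $\{0,1\},\{2,3\},\ldots$ if $\omega(v_i)=1$. The complex splits according to the choice of a block for each $i$. If some chosen block is $\{k,k+1\}$ with $k\ge1$, then passing from $k$ to $k+1$ does not change the support. So the summand is the cone of an isomorphism, and it is acyclic. The one remaining summand is the augmented simplicial cochain complex of $\Sigma_\omega$, shifted by one. The theorem follows from~\eqref{eq:ST}.
\end{proof}

\subsection{The list of polytopes}
\begin{proof}[Proof of Theorem~\ref{thm:list}]
The case $n=1$ is clear, so let $n\ge2$. The terms $\omega=0,\mathbf1$ of~\eqref{eq:ST} contribute the cohomology of $S^n$. So $X_\triangle^\R$ is a rational cohomology sphere exactly when all other $\Sigma_\omega$ are rationally acyclic. Assume $\triangle$ satisfies the hypotheses.

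Suppose $v_i=-v_j$. Given a maximal face of $\Sigma$, let $u:K\to\Z$ be the linear form equal to $1$ on its vectors. Then $u\equiv\mathbf1\bmod2$, so $u(v_i)\ne0$, and one of $u(v_i),u(v_j)$ is positive. By the Fano condition, $u\le0$ on the normals outside the face. So every maximal face contains exactly one of $i,j$. The adjacent maximal face opposite that vertex must contain the other one.

Let $\pm v_{i_1},\ldots,\pm v_{i_l}$ be all the opposite pairs, and let $U$ index the other normals. By the preceding, $\Sigma$ is the join of $l$ zero-spheres and the link $\Sigma_U$ of $\{i_1,\ldots,i_l\}$. If $U$ is empty, some $\Sigma_\omega$ with $\omega\ne\mathbf1$ is a zero-sphere, which is excluded. Otherwise, $\Sigma_U$ is the fan of a smooth projective toric variety with lattice $K/\langle v_{i_1},\ldots,v_{i_l}\rangle$. By Batyrev~\cite[Proposition~3.2]{Bat}, such a fan has a minimal non-face $I$ whose vectors sum to zero. This gives a relation $\beta\in J$ of the form
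\[
\sum_{i\in I}v_i=\sum_{k=1}^la_kv_{i_k}.
\]
Since $|\beta|$ is even, \eqref{eq:omega} shows that $\omega_\beta$ equals $1$ exactly on $I$ and on the pairs with $a_k$ odd. So $\Sigma_{\omega_\beta}$ is a join of spheres, which forces $\omega_\beta=\mathbf1$. Thus $I=U$, the complex $\Sigma_U$ is the boundary of a simplex, and all $a_k$ are odd.

If $l\ge2$, there is then an $\omega$ equal to $1$ on exactly two pairs and on nothing else. Its subcomplex is a circle, which is excluded. If $l=0$, we obtain $\triangle^n$ with $n+1$ even. If $l=1$, we obtain~\eqref{eq:fan} with $a$ odd, and we may take $a>0$. The Chern number $n-a$ is even, and it is positive by the Fano condition.

Conversely, the listed polytopes are Fano with even Chern numbers, and $\sigma(k\lambda+k'\phi)=k(n+1)/2\bmod 2$ is additive. Their real loci $\rp^n$ and $\rp^n\#\rp^n$ are rational cohomology spheres.
\end{proof}

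\section{The cyclic complex}\label{sec:cyc}
\subsection{The exponent of a bounding cochain}
In~\cite[Section~4.4]{SS}, a choice of $\expp(b)$ is constructed by a recursion. We give one in closed form. Let $\bb=[b]$, $\ee=[1]$ and $C=\sum_mC_mc^m\ee^{2m}$. The Catalan recursion reads $C=1+c\,\ee^2C^2$.

\begin{lm}\label{lm:cat}
The chain $E=\sum_{l\ge1}(\bb C)^l/l$ satisfies $\dcc E=\sum_mC_mc^{m+1}\ee^{2m+1}$. So we may take $\expp(b)=E$.
\end{lm}
\begin{proof}
Let $Y=\sum_{l\ge0}(\bb C)^l$. Applying $\delta$ to a letter $\bb$ contributes $[\delta b]CY$. Multiplying adjacent letters $\bb$ contributes $-[b^2]CY$. In a segment $\bb\ee^{2m}\bb$ with $m\ge1$, the $2m+1$ multiplications have alternating signs and add up to $-\bb\ee^{2m-1}\bb$. Since $\sum_{m\ge1}C_mc^m\ee^{2m-1}=c\,\ee C^2$, we obtain
\[
\dcc E=c\,\ee CY-c\,\bb\ee C^2Y.
\]
Both $\bb$ and $C$ are even, and $C$ commutes with $\ee$. So $\bb\ee C^2Y=\bb C\cdot\ee CY$ is cyclically equivalent to $\ee CY\bb C=\ee C(Y-1)$. Hence $\dcc E=c\,\ee C$.
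\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rho}]
Multiplication by a primitive of $1$ contracts $\End(M)$. Filter the complex of chains of finite length by length. The graded pieces are the coinvariants of finite groups acting on contractible complexes, so this complex is acyclic. The word $\ee^{2m+1}$ is closed, since positive even powers of $\ee$ vanish in the cyclic complex. So $\xi_m$ exists. By Lemma~\ref{lm:cat}, the chain $E-\sum C_mc^{m+1}\xi_m$ is closed. As $b$ and $c$ are divisible by $s$, the coefficient of each $s^k$ has finite length. So it is exact, and $\tau$ vanishes on it.
\end{proof}

\subsection{The $\infty$-trace as an integral}
Let $n$ be odd. Label the facets so that $\{1,\ldots,n\}\in\Sigma$, and use $z_1,\ldots,z_n$ as coordinates. Write $\partial_i=z_i\,\partial/\partial z_i$ and $W_i=\partial_iW$. For a function with poles along $W_1\cdots W_n=0$, let $\Res$ denote the sum over the critical points of $W$ of the Grothendieck residues of its product with $dz_1\wedge\cdots\wedge dz_n/z_1\cdots z_n$. It vanishes if some $W_i$ is absent from the denominator.

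Let $P$ be an oriented polytope. Let $h$ be a polynomial family of endomorphisms of degree $-1$, parameterized by $P$, with poles along the $W_i$ and with $\delta h=1$. For several objects we take one family for each. Put $H=h(1+dh)^{-1}$, where $d$ is the de Rham differential of $P$, and define
\[
\theta_P([a_l]\cdots[a_1])=\eps\Res\int_P\str(a_lH\cdots a_1H).
\]
Differential forms are moved to the left of the supertrace with Koszul signs.

\begin{lm}\label{lm:stokes}
If $\dim P\ge1$, then $\theta_{\partial P}=\theta_P\circ\dcc$.
\end{lm}
\begin{proof}
We have $(d+\delta)h=1+dh$, which is closed under $d+\delta$. So $(d+\delta)H=1$. Since $\str\circ\delta=0$, the Leibniz rule shows that $d\str(a_lH\cdots a_1H)$ is the integrand of $\theta_P\circ\dcc$, plus the $0$-form $\str(a_1)$ when $l=1$. Apply Stokes' theorem.
\end{proof}

\begin{lm}\label{lm:theta}
Let $\Delta^{n-1}=\{t_i\ge0,\ t_1+\cdots+t_n=1\}$ be oriented by $dt_2\cdots dt_n$. Then $\Theta=\theta_{\Delta^{n-1}}$ for the family $h=\sum t_ih_i$, where $h_i=\partial_iD/W_i$.
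\end{lm}
\begin{proof}
Differentiating $D^2=W-w$ gives $\delta h_i=1$. By definition~\cite{Shk},~\cite[Theorem~4.2]{SS}, $\Theta([a_l]\cdots[a_1])$ is the sum of the terms
\[
\frac{r!}{(n+l-1)!}\,(-1)^{i+\sum k_\mu\epsilon_\mu}\operatorname{sgn}(\vec\jmath\,)\Res\str\big(a_lh_{i_l}h_{\vec\jmath_l}\cdots a_1h_{i_1}h_{\vec\jmath_1}\big).
\]
Here $\vec\jmath=(\vec\jmath_l,\ldots,\vec\jmath_1)$ is an ordering of $\{1,\ldots,n\}\setminus\{i\}$ cut into blocks of lengths $k_l,\ldots,k_1$, and $h_{\vec\jmath_\mu}$ is the product over a block. Also, $\epsilon_\mu=\sum_{\mu'\ge\mu}(|a_{\mu'}|-1)$, the number $r_j$ counts the indices $i_\mu$ equal to $j$, and $r_i\ge1$.

Expanding $H=\sum(-1)^kh(dh)^k$ produces the same supertraces with the sign $(-1)^{n-1}$. The terms with $r_i=0$ have no residue. Moving the $dt_j$ to the left gives the sign $(-1)^{(n-1)(n-2)/2+\sum k_\mu\epsilon_\mu}$. Their product is $(-1)^{i-1}\operatorname{sgn}(\vec\jmath\,)\,dt_2\cdots dt_n$, and $\int t^r=r!/(n+l-1)!$. The remaining sign is $-(-1)^{n(n-1)/2}=\eps$.
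\end{proof}

\subsection{$\Theta$ is normed}
\begin{lm}\label{lm:res}
If $X_\triangle$ is Fano, then $\Res\big(z^m/\prod W_i^{r_i+1}\big)\in\Lambda$ for all $m,r\ge0$.
\end{lm}
\begin{proof}
Treat $T$ as a complex parameter. The faces of the convex hull $\Pi$ of the $v_j$ are the simplices of $\Sigma$. Their vertices are linearly independent, so the system $W_i=y_i$ is non-degenerate at infinity for every $y\in\C^n$. By~\cite{Kou}, its number of solutions is the number of maximal faces of $\Sigma$. For generic $y$, let $\langle f\rangle$ be the sum of $f/\det(\partial_iW_j)$ over the solutions. The residue in question is $[y^r]\langle z^m\rangle$, so it suffices to prove $\langle z^m\rangle\in\Lambda[y]$.

Khovanskii's Euler-Jacobi theorem~\cite{Kho} says that $\langle z^m\rangle=0$ when $\sum m_jv_j$ is interior to $n\Pi$. This covers $|m|<n$, and also $|m|=n$ with $m$ not standard. For a linear form $u$ on $K$, let $W_u=\sum u(v_j)z_j$. It is a linear combination of the $W_i$, so $\langle W_uf\rangle=y_u\langle f\rangle$ with $y_u$ linear in $y$.

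Let $I\cup\{i\}$ and $I\cup\{j\}$ be adjacent maximal faces. Choose $u$ vanishing on $I$ with $u(v_i)=1=-u(v_j)$. Then $0=\langle W_uz^I\rangle=\langle z^Iz_i\rangle-\langle z^Iz_j\rangle$. So all maximal faces give the same value. The Cauchy-Binet formula gives $\det(\partial_iW_j)=\sum_{|I|=n}\det(v_I)^2z^I$. Applying $\langle\cdot\rangle$ shows that the common value is $1$.

This settles the square-free standard monomials. We proceed by induction on $|m|$, and then on $|m|-|\supp m|$. If $m$ is not standard, then $z^m=\pm T^\beta z^{m'}$ with $T^\beta\in\Lambda$ and $|m'|<|m|$. If $m$ is standard and $m_i\ge2$, choose $u$ equal to $1$ on $v_i$ and $0$ on the rest of $\supp m$. Then
\[
z^m=\Big(W_u-\sum_{j\notin\supp m}u(v_j)z_j\Big)z^m/z_i,
\]
and the induction hypothesis applies to each term.
\end{proof}

\subsection{Normed Calabi-Yau objects}
Let $u_1,\ldots,u_n$ be the basis dual to $v_1,\ldots,v_n$. For the Dirac factorization, put
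\[
g_i=\frac12\sum_ju_i(v_j)e_j,\qquad1\le i\le n.
\]
Let $A_i$ multiply the basis vector $e^k$ by $\frac12u_i(\sum k_jv_j)$. It is a real combination of the $\chi_\omega$. The matrix entry of $e_j$ from $e^k$ to $e^{k'}$, if nonzero, is a monomial with exponent $\frac12(v_j+\sum_\mu(k_\mu-k'_\mu)v_\mu)$. Therefore $\partial_iD=g_i+\delta A_i$, and $\delta g_i=W_i$. Let $\Theta'$ be the functional $\theta_{\Delta^{n-1}}$ of the family $\sum t_ig_i/W_i$.

\begin{lm}\label{lm:gauge}
If $X_\triangle$ is Fano, then $\Theta-\Theta'=\eta\circ\dcc$ on the cyclic complex of $\End(M_\triangle)$, where $\eta$ does not decrease valuations and $\eta(\ee^l)=0$ for all $l$.
\end{lm}
\begin{proof}
Apply Lemma~\ref{lm:stokes} to the family $\sum t_i(g_i+t'\delta A_i)/W_i$ on $P=\Delta^{n-1}\times[0,1]$, and let $\eta=\pm\theta_P$. The face $t_i=0$ has no pole along $W_i$, so it does not contribute. The claim about valuations follows from Lemma~\ref{lm:res}.

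The numerators in $\eta(\ee^l)$ are combinations over $\Lambda$ of the supertraces $\str(e^m\chi_\omega)$ with $m$ standard. Such a supertrace vanishes unless $m$ is even, and then it is a real multiple of $z^{m/2}$. So $\eta(\ee^l)\in\Lambda$ by Lemma~\ref{lm:res}. Its degree is $-l-n<0$, so it vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:norm}]
Write the objects in orthogonal bases. The derivation $\partial_i$ multiplies each monomial by a constant, so $\nu(\partial_iD)\ge0$. Hence each numerator in $\Theta([a_l]\cdots[a_1])$ has $\nu_\zeta\ge\sum\nu(a_j)$ for all $\zeta$. The standard monomials form an orthogonal Schauder basis of $S$ with $\inf_\zeta\nu_\zeta=0$. So Lemma~\ref{lm:res} shows that $\Theta$ is normed.

Let $\triangle$ be as in Theorem~\ref{thm:list}. By the proof of Theorem~\ref{thm:coh}, $H^*(\End(M)_0)$ is free on $1$ and $\Phi=e_1\cdots e_n\chi$. We compute modulo positive valuation. By Lemma~\ref{lm:gauge},
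\[
\Theta([\Phi])\equiv\Theta'([\Phi])=\pm\frac1{n!}\sum_{\pi\in S_n}\operatorname{sgn}(\pi)\Res\frac{\str(\Phi g_{\pi(1)}\cdots g_{\pi(n)})}{W_1\cdots W_n}.
\]
A factor $e_j$ with $j\notin\{1,\ldots,n\}$ makes the monomial non-standard, so we may replace $g_i$ by $e_i/2$. As $M$ has rank $2^n$, the result is $\pm\langle z_1\cdots z_n\rangle=\pm1$.
\end{proof}

\section{The numerical invariants}\label{sec:B}
Let $\triangle$ be $\triangle^n$ or $\triangle^{n,a}$. We treat the two cases together, with $a=-1$ and $p=z_\infty=0$ for the simplex. Another choice of vertex for the coordinates gives the same homotopies $h_i$ up to a symmetry of the fan. It can only change the sign of $\Theta$, which has the same effect on $F_\triangle$ as changing the sign of $q$.

\subsection{Reduction to a residue}
By~\eqref{eq:pq}, we have $e_\infty=-pe_n/z_n$ and $e_0\cdots e_n=qz_n^{(a+1)/2}\chi$ on $M$. Also,
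\[
z_0\cdots z_{n-1}z_n^{-a}=\TT:=\eps q^2,\qquad z_\infty=p^2/z_n.
\]
Let $V$ be the span of $e_0,\ldots,e_n$. The square of $\sum\eta_ie_i\in V$ is the scalar $Q(\eta)=\sum z_i\eta_i^2$. A product of at most $n$ elements of $V$ has zero supertrace, because no nonempty proper subset of $v_0,\ldots,v_n$ has sum in $2K$. So the supertrace of a product of $n+1$ elements is alternating, and
\[
\str(e_0\cdots e_n)=2^nqz_n^{(a+1)/2}.
\]
Put $g_0=e_0$ and $W_0=\delta g_0=2z_0$. For $0<i<n$, we have $g_i=\frac12(e_i-e_0)$ and $W_i=z_i-z_0$. Finally,
\[
g_n=\tfrac12\big((1+p/z_n)e_n+ae_0\big),\qquad W_n=z_n-z_\infty+az_0.
\]
Write $g_i=\sum_jA_{ij}e_j$, so that $\det A=2^{-n}(1+p/z_n)$. Then $W_i=\sum_j A_{ij}f_j$, where $f_j=\delta e_j$ is given by
\[
f_j=2z_j\quad(j<n),\qquad f_n=2(z_n-p).
\]
Let $\mL_f$ be the linear map on polynomials in $\eta_0,\ldots,\eta_n$ with $\mL_f(\eta^r)=r!/\prod f_i^{r_i+1}$. Define $\mL_W$ in the same way using $W_0,\ldots,W_n$.

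\begin{lm}\label{lm:mu}
We have $\Theta(\xi_m)=-2^nq\,\rho_m/(2m)!$, where
\[
\rho_m=\Res\Big(z_n^{(a+1)/2}\det A\cdot\mL_W\big(Q(A^t\eta)^m\big)\Big).
\]
\end{lm}
\begin{proof}
The element $W_0$ is a unit of $S$ and $\delta(g_0/W_0)=1$, so Theorem~\ref{thm:rho} applies. Consider the family $h=\sum_{i=0}^nt_ig_i/W_i$ on $\Delta^n$, oriented by $dt_1\cdots dt_n$. The face $t_0=0$ gives $\Theta'$, and the other faces give zero. By Lemmas~\ref{lm:gauge} and~\ref{lm:stokes},
\[
\Theta(\xi_m)=\Theta'(\xi_m)=\eps\Res\int_{\Delta^n}\str(H^{2m+1}).
\]
The $n$-form part of $H^{2m+1}$ is $(-1)^n$ times a sum of $\binom{2m+n}n$ words, each with $2m+1$ letters $h$ and $n$ letters $dh$. Both $h^2$ and $dh\,h-h\,dh=d(h^2)$ are scalar. So reordering a word changes it by scalar multiples of products of at most $n$ elements of $V$. Thus each word has supertrace $(h^2)^m\str(h(dh)^n)$. By the alternating property,
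\[
\str(h(dh)^n)=\eps\,n!\,\frac{\str(g_0\cdots g_n)}{W_0\cdots W_n}\,dt_1\cdots dt_n.
\]
The lemma follows from $\int_{\Delta^n}t^r=r!/(2m+n)!$ for $|r|=2m$.
\end{proof}

\subsection{Evaluating the residue}
For $\triangle^{n,a}$, fix a nonzero complex value of $p$. Each $z_i^{-1}$ is a power of $T$ times a monomial with nonnegative exponents, up to sign. So by Lemma~\ref{lm:res}, $\rho_m$ is a Laurent polynomial in $\TT$.

\begin{lm}\label{lm:decay}
Only negative powers of $\TT$ occur in $\rho_m$.
\end{lm}
\begin{proof}
For $\triangle^n$ this holds because $\rho_m$ has negative degree. For $\triangle^{n,a}$, the critical points are given by
\begin{equation}\label{eq:crit}
z_0=\cdots=z_{n-1}=(z_\infty-z_n)/a,\qquad\TT=z_0^nz_n^{-a}.
\end{equation}
As $\TT\to\infty$, each critical point $x$ has $z_n\to\infty$ or $z_n\to0$. So $N=|z_0(x)|\to\infty$, and $(z_n,z_\infty)/z_0$ tends to $(-a,0)$ or $(0,a)$. In logarithmic coordinates centered at $x$, the function $W/z_0(x)$ therefore converges. Its Hessian determinant at $x$ is $a^2+n(z_n+z_\infty)/z_0$, which tends to $a(a\mp n)\ne0$.

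Hence the residue at $x$ can be computed on a cycle of bounded volume on which all $|z_i|$ are $O(N)$ and $|W_0|,\ldots,|W_n|$ are comparable to $N$. The coefficients of $Q(A^t\eta)$ are linear in the $z_i$ and $p$, and
\[
\TT\big(z_n^{(a+1)/2}\det A\big)^2=4^{-n}z_0\cdots z_{n-1}(z_n+2p+z_\infty).
\]
So the contribution of $x$ to $\TT^{1/2}\rho_m$ is $O(N^{-m-(n+1)/2})$, which tends to zero.
\end{proof}

We compute the remaining coefficients as residues in $n+1$ variables. The next lemma is a form of Kytmanov's transformation law~\cite{Kyt}.

\begin{lm}\label{lm:kyt}
Let $W_i=\sum_jA_{ij}f_j$, $0\le i\le n$, be holomorphic near $x\in\C^{n+1}$ with an isolated common zero at $x$. For a holomorphic top form $\gamma$ and a polynomial $G(\eta)$ with holomorphic coefficients,
\[
\Res_x\big(\det A\cdot\mL_W(G(A^t\eta))\,\gamma\big)=\Res_x\big(\mL_f(G)\,\gamma\big).
\]
The right side is taken with respect to $f_0,\ldots,f_n$, and is zero if $f(x)\ne0$.
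\end{lm}
\begin{proof}
For small $y$, apply the usual transformation law to $W-Ay=A(f-y)$. It shows that $\det A\cdot\gamma/\prod(W_i-(Ay)_i)$ and $\gamma/\prod(f_i-y_i)$ have the same total residue near $x$. These totals are integrals over the cycles used for $y=0$. On those cycles the two forms expand as $\det A\cdot\mL_W(e^{y\cdot A^t\eta})\gamma$ and $\mL_f(e^{y\cdot\eta})\gamma$. Compare Taylor coefficients in $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Regard $z_0,\ldots,z_n$ as independent coordinates, with $z_n\ne0$ for $\triangle^{n,a}$, and regard $\TT$ as a function of them. The curve $W_1=\cdots=W_n=0$ is proper over the $\TT$-line by~\eqref{eq:crit}. On it, $\TT$ vanishes exactly where $z_0$ does, that is, at the points $(0,\ldots,0,\pm p)$. Near these points $W_0,\ldots,W_n$ are coordinates.

So, as $\TT$ runs over a small circle, the residue cycles in the fibers sweep out a tube around small loops on the curve. The tube is homologous to the sum of the residue cycles of $(W_0,\ldots,W_n)$ at these points. Moreover,
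\[
d\TT\wedge\frac{dz_1\wedge\cdots\wedge dz_n}{z_1\cdots z_n}=z_n^{-a-1}dz_0\wedge\cdots\wedge dz_n.
\]
For $j\ge0$, Lemma~\ref{lm:kyt} therefore gives
\[
[\TT^{-j-1}]\rho_m=\Res_{(0,\ldots,0,p)}\Big((z_0\cdots z_{n-1})^jz_n^{-r_j-1}\mL_f(Q^m)\,dz_0\wedge\cdots\wedge dz_n\Big).
\]
This residue factors, because
\[
\frac{\mL_f(Q^m)}{m!}=\frac1{2^{n+1}}\sum_{|k|=m}\prod_{i=0}^n\frac{(\frac12)_{k_i}z_i^{k_i}}{(f_i/2)^{2k_i+1}}.
\]
For $i<n$, the residue in $z_i$ forces $k_i=j$ and contributes $(\frac12)_j$. For $\triangle^n$ we have $-r_j-1=j$, so the same holds for $i=n$. For $\triangle^{n,a}$, the last factor, with $k=k_n$, is
\[
(\tfrac12)_k\Res_{z=p}\frac{z^{k-r_j-1}\,dz}{(z-p)^{2k+1}}=(\tfrac12)_k\binom{r_j+k}{2k}p^{-r_j-k-1}=B_{r_j,k}\,p^{-r_j-k-1}.
\]
By Lemma~\ref{lm:decay}, this determines $\rho_m$. By Theorem~\ref{thm:rho} and Lemma~\ref{lm:mu},
\[
\varrho([b])=-2^nq\sum_{m\ge0}\frac{\rho_m}{m!}\frac{c^{m+1}}{(m+1)!}=F_\triangle(c).
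\]
Taking $b$ point-like gives the last assertion.
\end{proof}

\section{Open Gromov-Witten invariants}\label{sec:A}
\subsection{Setting}
Let $\triangle$ be as in Theorem~\ref{thm:main}, and write $X=X_\triangle$, $L=X_\triangle^\R$. We have $H_2(L;\Z)=0$ and $|H_1(L;\Z)|=|J/2J|$. Halves of real lines and real fibers represent $\lambda/2$ and $\phi/2$. So the exact sequence of the pair identifies $H_2(X,L;\Z)$ with $\frac12J$. By doubling, the class of a holomorphic disk is a nonnegative combination of these generators.

Let $x_i\in H^2(X)$ be the toric divisor classes. Thus $x_0=\cdots=x_{n-1}$, and $x_n=x_\infty-ax_0$ for $\triangle^{n,a}$. Modulo $2$, the class $x_i$ restricts to $\bar x_i^2$, where $\bar x_i\in H^1(L;\Z/2)$ and the total Stiefel-Whitney class of $L$ is $\prod(1+\bar x_i)$~\cite{DJ}. It follows that $w_2(L)=\frac{n+1}2\bar x_0^2$, and restriction is injective on $H^2(X;\Z/2)$. So every relative spin structure has background class $\frac{n+1}2x_0$. As in~\cite{ST2}, the quantum product $*$ is twisted by this class. That is, the classes $\lambda$ and $\phi$ have weights $\eps q^2$ and $p^2$.

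Changing the relative spin structure by $\epsilon\in H^2(X,L;\Z/2)$ multiplies $\ogw_{\beta,k}$ by $(-1)^{\epsilon(\beta)}$~\cite[Proposition~8.1.16]{FOOO}. So it suffices to prove Theorem~\ref{thm:main} for one relative spin structure and some choice of the signs of $p$ and $q$.

Since $L$ is a rational cohomology sphere, there is a point-like bounding cochain with arbitrary interior constraints~\cite{ST1}. Interior constraints in degree $n+1$ require a splitting~\cite[Section~1.3]{ST2}. We choose it so that the powers of $x_0$ are represented by powers of the pulled back Fubini-Study form, which vanishes on $L$. Let
\[
\Omega=\sum\ogw_{\beta,k}T^\beta\frac{s^k}{k!},\qquad\Omega_\alpha=\sum\overline{\ogw}_{\beta,k}(\alpha)T^\beta\frac{s^k}{k!},\quad\alpha\in H^*(X),
\]
where $\overline{\ogw}$ are the enhanced invariants of~\cite{ST2}. They agree with $\ogw$ unless $k=0$ and $\beta\in J$. For $x\in H^2(X)$, define $\theta_xT^\beta=x(\beta)T^\beta$.

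We use the following results of~\cite[Theorem~3]{ST2} and the axioms proved there, which are extended to general $X$ in~\cite[Theorems A and B]{HH}. By the degree axiom, $\Omega$ and $\Omega_\alpha$ are homogeneous of degrees $3-n$ and $|\alpha|+1-n$. By the unit axiom, $\Omega_1=-s$. The open WDVV equation with one boundary and two interior insertions, combined with the divisor axiom, gives
\begin{equation}\label{eq:wdvv}
\Omega'_{x*\alpha}-\Omega''\cdot\big(\theta_x\Omega_\alpha+\kappa(x,\alpha)\big)=-\theta_x\Omega'\cdot\Omega_\alpha'.
\end{equation}
Here a prime denotes $\partial_s$. The real constant $\kappa(x,\alpha)$ is the invariant $\overline{\ogw}_{0,0}(x,\alpha)$, and $\kappa(x,1)=0$.

Put $\nabla_x=\hbar\theta_x+x*$ and $\nabla_i=\nabla_{x_i}$. Since $X$ is Fano with minimal Chern number at least $2$, Givental's mirror theorem~\cite{Giv} holds with trivial mirror map. It gives $\nabla_0^{n+1}1=\eps q^2$ for $\triangle^n$. For $\triangle^{n,a}$ it gives
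\begin{equation}\label{eq:giv}
\nabla_n\nabla_\infty1=p^2,\qquad\nabla_0^n1=\eps q^2\prod_{i=0}^{a-1}(\nabla_n-i\hbar)1.
\end{equation}

\subsection{Disks of minimal degree}
\begin{lm}\label{lm:min}
For $\triangle^n$, we have $\ogw_{\lambda/2,2}=\pm2$. For $\triangle^{n,a}$ with $a=2r+1$, we have
\[
\Omega'(0)=\pm2T^{\phi/2},\qquad\ogw_{\lambda/2,0}(x_0^{n-1-r})=\pm(2r-1)!!.
\]
\end{lm}
\begin{proof}
The classes $\lambda/2$ and $\phi/2$ are indecomposable and are not sphere classes. So the moduli spaces of unmarked disks have no boundary, and each invariant is the integral of its constraints over the moduli space.

For $\triangle^n$, the disks with two distinct boundary points form a connected double cover of the complement of the diagonal in $L\times L$. This gives $\pm2$, as in~\cite{ST2}.

For $\triangle^{n,a}$, only classes of Maslov index $2$ contribute to $\Omega'(0)$. The disks of class $\phi/2$ are the halves of real fibers, and they are regular. With one boundary point they form the connected double cover $S^{n-1}\times S^1$ of $L$, so they contribute $\pm2$. The only other possible class is $\lambda/2$. Its disks lie in the negative section $Y\cong\cp^{n-1}$ and miss a generic point of $L$.

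The disks of class $\lambda/2$ are the halves of real lines in $Y$. They are parameterized by the oriented planes $U\subset\R^n$. The linearized Cauchy-Riemann operator is surjective on $TY$ and injective on the normal bundle $\mathcal O(-a)$. So the moduli space is cut out cleanly, and its obstruction bundle is the real part of $H^1(\mathbb P(U_\C),\mathcal O(-a))$. Regard $U$ as a complex line bundle. Comparing weights of $SO(2)$ identifies the obstruction bundle with $U\oplus U^{\otimes3}\oplus\cdots\oplus U^{\otimes(2r-1)}$. Its Euler class is $\pm(2r-1)!!\,e(U)^r$.

In~\cite{HH} one integrates against a Thom form pulled back from a global Kuranishi chart for the unmarked disks. Our constraint vanishes on $L$, so its integral along the disks is a closed form on this chart. By the excess intersection formula, we may replace the Thom form by the Euler class above. Evaluation maps the open universal disk diffeomorphically onto $Y\setminus\rp^{n-1}$. The centers of the disks form the quadric of isotropic lines, on which $U\cong\mathcal O(\pm1)$. So $e(U)$ pulls back to $\pm x_0$ on the universal disk, and the invariant is $\pm(2r-1)!!\int_Yx_0^{n-1}$.
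\end{proof}

Choose the sign of $p$ so that $\Omega'(0)=2p=w$. For $\triangle^n$, we have $\Omega'(0)=0=w$ by the degree axiom. Write $\Omega'=w+c(s)$. We must prove that $s=F_\triangle(c)$ for one choice of the sign of $q$.

\subsection{Linearizing the open WDVV equations}
\begin{lm}
We have $c'(0)\ne0$.
\end{lm}
\begin{proof}
For $\triangle^n$ this is Lemma~\ref{lm:min}. For $\triangle^{n,a}$, suppose $c'(0)=0$. Then~\eqref{eq:wdvv} gives $\Omega'_{x*\alpha}(0)=-(\theta_xw)\Omega'_\alpha(0)$. Apply this repeatedly to the relation $x_0^{*n}=\eps q^2x_n^{*a}$, which is~\eqref{eq:giv} at $\hbar=0$. Since $\theta_{x_0}w=0$ and $\theta_{x_n}w=p$, we obtain $0=\eps q^2p^a$, a contradiction.
\end{proof}

So we can write $s$ as a power series in $c$ without constant term. Its coefficients are homogeneous rational functions of $p,q$, which we expand as Laurent series in $q$. Let $\Psi_\alpha(c)=\Omega_\alpha(s(c))$. Dividing~\eqref{eq:wdvv} by $\Omega''=c'$ and using the chain rule, we obtain the linear system
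\begin{equation}\label{eq:lin}
\vartheta_x\Psi_\alpha=\partial_c\Psi_{x*\alpha}-\kappa(x,\alpha),\qquad\Psi_1=-s,
\end{equation}
where $\vartheta_x=\theta_x-(\theta_xw)\partial_c$ and $\theta_x$ is now taken at fixed $c$. Explicitly,
\[
\vartheta_0=\tfrac12q\partial_q,\qquad\vartheta_\infty=\tfrac12p\partial_p-p\partial_c,\qquad\vartheta_n=\vartheta_\infty-a\vartheta_0.
\]
Let $\hbar^{-1}$ act as $\partial_c$. Then~\eqref{eq:lin} says that $\Psi$ carries $\hbar^{-1}\nabla_x$ to $\vartheta_x$, up to the constants $\kappa$. These constants do not contribute if we start from $1$. Indeed, $\kappa(x,1)=0$, and after the first step every term has a factor $\partial_c$. Hence $\vartheta_0^{n+1}s=\eps q^2\partial_c^{n+1}s$ for $\triangle^n$. For $\triangle^{n,a}$,
\begin{equation}\label{eq:gkz}
\vartheta_n\vartheta_\infty s=p^2\partial_c^2s,\qquad\vartheta_0^ns=\eps q^2\partial_c^{n-a}\prod_{i=0}^{a-1}(\vartheta_n-i)s.
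\end{equation}

\begin{lm}\label{lm:unique}
There is $\gamma\in\R$ such that $s=-2\eps\gamma F_\triangle(c)$.
\end{lm}
\begin{proof}
For $\triangle^n$, homogeneity gives $s=\sum_{l\ge1}\gamma_lq^{-l}c^{m_l}/m_l!$ with $m_l=1+(l-1)(n+1)/2$. The differential equation gives $\gamma_{l+2}=\eps(l/2)^{n+1}\gamma_l$. Equation~\eqref{eq:lin} with $x=x_0$ and $\alpha=x_0^n$ reads $\vartheta_0\Psi_\alpha=-\eps q^2\partial_cs-\kappa$. The left side has no $q^0$ term, so $\gamma_2=0$. Take $\gamma=\gamma_1$.

For $\triangle^{n,a}$, homogeneity gives
\[
s=\sum_{l\in\Z}\sum_{m\ge1}\gamma_{l,m}\,q^{-l}p^{d_{l,m}}\frac{c^m}{m!},\qquad d_{l,m}=\frac{1-n+l(n-a)}2-m.
\]
With $\gamma_{l,0}=0$, the first equation of~\eqref{eq:gkz} becomes
\[
\Big(m-\frac{n(l-1)}2\Big)\gamma_{l,m+1}=-\frac14d_{l,m}(d_{l,m}+al)\,\gamma_{l,m},\qquad m\ge0.
\]
As $n$ is odd, $\gamma_{l,m}$ vanishes unless $l=2j+1$ and $m=nj+k+1$ with $j,k\ge0$. In that case $d_{l,m}=-r_j-k-1$ and $d_{l,m}+al=r_j-k$. So $\gamma_{l,m}=\gamma^{(j)}B_{r_j,k}$ for some $\gamma^{(j)}\in\R$. The coefficient of $q^{-2j-1}c^{nj+1}$ in the second equation gives $\gamma^{(j+1)}=\eps(j+\frac12)^n\gamma^{(j)}$. Take $\gamma=\gamma^{(0)}$.
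\end{proof}

\subsection{The normalization}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $F_\triangle$ is odd in $q$, it remains to prove $\gamma=\pm\frac12$. For $\triangle^n$, this follows from $c'(0)=\pm2q$.

Consider $\triangle^{n,a}$ with $a=2r+1$. Let $\widehat\Psi(\alpha)$ be obtained from $\Psi_\alpha$ by replacing $c^m/m!$ with $\hbar^m$. Extend $\widehat\Psi(\alpha)$, $\Omega_\alpha$ and $\kappa(x,\alpha)$ linearly in $\alpha$ over $\R[p,q,\hbar]$. Equation~\eqref{eq:lin} becomes
\begin{equation}\label{eq:hat}
\widehat\Psi(\nabla_x\alpha)=(\hbar\theta_x-\theta_xw)\widehat\Psi(\alpha)+\Omega_{x*\alpha}(0)+(\theta_xw)\Omega_\alpha(0)+\hbar\kappa(x,\alpha).
\end{equation}
The last three terms are polynomials. We compute $Z=[q^1p^0]\widehat\Psi(\nabla_0^n1)$ in two ways.

First, $x_0$ vanishes on $\phi$, so $\nabla_0^i1\equiv x_0^i\bmod q^2$. Let $Z_i=[q^1p^0]\widehat\Psi(\nabla_0^i1)$. Then $Z_0=0$ by Lemma~\ref{lm:unique}, and~\eqref{eq:hat} gives
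\[
Z_i=\frac\hbar2Z_{i-1}+\ogw_{\lambda/2,0}(x_0^i).
\]
By the degree axiom, only $i=n-1-r$ contributes. By Lemma~\ref{lm:min},
\begin{equation}\label{eq:Z}
Z=\pm(2r-1)!!\,(\hbar/2)^{r+1}.
\end{equation}

Second, for $l\in\Z$ let $B_l=\sum_kB_{l,k}\hbar^kp^{-l-k-1}$. Comparing coefficients gives
\[
\Big(\hbar\big(\tfrac12p\partial_p+l+\tfrac12\big)-p\Big)B_l=-B_{l-1},\qquad B_{-l-1}=p^{2l+1}B_l.
\]
By Lemma~\ref{lm:unique}, $[q^{-1}]\widehat\Psi(1)=-\gamma\hbar B_r$. The polynomial terms of~\eqref{eq:hat} do not affect the coefficient of $q^{-1}$. On that coefficient, $\nabla_n-i\hbar$ acts as the displayed operator with $l=r-i$. So~\eqref{eq:giv} gives
\[
[q^1]\widehat\Psi(\nabla_0^n1)=\eps\gamma\hbar B_{r-a}=\eps\gamma\hbar p^aB_r.
\]
Hence $Z=\eps\gamma B_{r,r}\hbar^{r+1}=\eps\gamma(2r-1)!!\,2^{-r}\hbar^{r+1}$. Comparing with~\eqref{eq:Z} gives $\gamma=\pm\frac12$.

Thus $\Omega'=w+F_\triangle^{-1}(s)$. Assertions (1) and (2) follow from Theorem~\ref{thm:B}.
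\end{proof}

\end{document}
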